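\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand\T{{\mathcal T}}
\newcommand\OO{{\mathcal O}}

\title{Polycube Trees with No Edge Zipper Unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct polycube trees that cannot be unfolded to a net by cutting along a single path of cube edges. This answers a question of Demaine, Demaine, Eppstein and O'Rourke. On our trees with $n$ cubes, every cut path stacks $\Omega(n^{1/3})$ faces on one square of the plane, and every cut tree that yields a net has $\Omega(n)$ leaves.
\end{abstract}

\section{Introduction}
To \emph{unfold} a polyhedron is to cut its surface and lay it flat in one piece. The piece is a \emph{net} if it does not overlap itself. In an \emph{edge unfolding} all cuts follow edges, and in an \emph{edge zipper unfolding} the cut edges also form a single path. Shephard~\cite{Shephard} introduced the latter notion, and the zipper terminology is due to Lubiw et al.~\cite{Lubiw}. The usual way to rule out an edge zipper unfolding is to show that no suitable path exists at all. The rhombic dodecahedron, for instance, has no Hamiltonian path. See~\cite{ORourke} for a survey.

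A \emph{polycube} is a solid assembled from unit cubes, and all cube edges on its surface may be cut. Whether every polycube has an edge unfolding is a well-known open problem. Nets exist if the faces may be subdivided finely enough~\cite{Epsilon,ChangYen}, and edge unfoldings are known for special classes, such as polycubes with orthogonally convex layers~\cite{DamianMeijer}. Much of the work concerns \emph{polycube trees}, in which the cubes are glued in the pattern of a tree. Well-separated polycube trees have edge unfoldings~\cite{WellSep}, and Damian and Flatland~\cite{DF} unfolded all polycube trees after a $4\times4$ subdivision of the faces.

The work closest to ours is by Demaine, Demaine, Eppstein and O'Rourke~\cite{DDEO}. They used a parity argument to find polycubes on which no path passes through all the corners, so that no edge zipper unfolding exists. Their examples contain a $2\times2\times2$ block and are not trees. They also proved that the edge graph of every polycube tree has a Hamiltonian cycle. On a tree, therefore, cut paths always exist, and only overlap can stand in the way. They singled out the following as the main problem left by their paper~\cite[Question~1]{DDEO}.
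\begin{quote}
\emph{Does every polycube tree have an edge zipper unfolding?}
\end{quote}

In this paper we show that the answer is no, even for well-separated trees. We give a family of such trees on which any cut tree with $\ell$ leaves places $\Omega((n/\ell)^{1/3})$ faces on top of one another, where $n$ is the number of cubes. So allowing a bounded number of zippers, or a bounded amount of overlap, does not change the answer.

Our method is the induction of Damian and Flatland~\cite{DF}, used to prove an impossibility. They stretch out the net of each subtree along a path that enters through one edge of the face shared with the parent and leaves through the opposite edge, and they keep this net inside an \emph{inductive region}. Their path passes through all the children of a cube in turn. We show that when the cut is a single path, a passage of this kind can continue into at most one child of a cube of degree six. As a result, the unfolding of a subtree is \emph{forced} into an inductive region, whose area grows like the square of the subtree's radius. We then choose subtrees whose surface area grows like the cube of the radius. The trees are a spatial version of the H-tree from VLSI layout, and the final comparison of area with radius is the classical packing argument for binary trees in the plane~\cite{PRS}.

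\section{Terminology}
We call unit cubes \emph{boxes}. A polycube $\OO$ is a union of boxes, glued face to face, whose surface is a topological sphere. The words \emph{face}, \emph{edge} and \emph{vertex} refer to the unit squares of this surface, their sides and their endpoints. A vertex is a \emph{corner} unless exactly four faces meet there.

The \emph{dual graph} $\T$ has a node for each box, and joins two boxes when they share a square. If $\T$ is a tree, then $\OO$ is a polycube tree. Following~\cite{DF}, a box of degree one is a \emph{leaf}, a box of degree two with its neighbors on opposite sides is a \emph{connector}, and any other box is a \emph{junction}. The tree is \emph{well-separated} if no junction is adjacent to another. We call a box of degree six a \emph{hub}.

As in~\cite{DDEO}, a \emph{cut tree} is a tree $C$ of edges that contains every corner. It may contain other vertices as well. The edges of $C$ are \emph{cut}, and the \emph{cut degree} of a vertex is the number of cut edges incident to it. The complement of $C$ is a flat disk, so it develops into the plane, and each face lands on a \emph{cell} of the unit square grid. We call this layout the \emph{unfolding} of $C$. Its \emph{thickness}, a term we take from~\cite{Thickness}, is the largest number of faces that land on one cell. A net is an unfolding of thickness one, so boundary edges of a net are allowed to touch. An edge zipper unfolding is a net whose cut tree is a path.

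A \emph{walk} is a sequence of faces in which consecutive faces share an uncut edge. Any two faces are joined by a walk, because the complement of $C$ is connected. Consecutive faces of a walk land on adjacent cells.

Root $\T$ at a leaf. For any other box $b$, let $\T_b$ be the subtree rooted at $b$, and let $S_b$ be the part of the surface formed by the faces of boxes in $\T_b$. The \emph{neck} of $b$ is the boundary of the square that $b$ shares with its parent. An \emph{inner vertex} of $S_b$ is a vertex of $S_b$ that is not on the neck. If $b$ is a leaf or a connector, its \emph{ring} consists of the four faces of $b$ along the neck, and its \emph{seams} are the four edges that separate consecutive ring faces.

\section{A Family of Polycube Trees}
We identify a box with its center in $\mathbb Z^3$. Let $e_0,e_1,e_2$ be the coordinate vectors and $x_0,x_1,x_2$ the coordinates, with subscripts on $e$ and $x$ read modulo~$3$. A \emph{star} consists of a box and its six neighbors. For $j\ge0$ put
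\[
d_j=3\cdot2^{\lfloor j/3\rfloor},\qquad L_j=\{te_j : t\in\mathbb Z,\ |t|\le d_j\}.
\]
We call the row of boxes $L_j$ a \emph{link}. Let $\OO_0$ be the star centered at the origin, and define
\[
\OO_{j+1}=\OO_0\ \cup\ L_j\ \cup\ (\OO_j+d_je_j)\ \cup\ (\OO_j-d_je_j).
\]
The stars and links of $\OO_{j+1}$ are its central star $\OO_0$, the link $L_j$, and the stars and links of the two copies of $\OO_j$. Let $n_j$ be the number of boxes in $\OO_j$.

\begin{lemma}\label{lem:tree}
For every $h\ge 0$, $\OO_h$ is a well-separated polycube tree whose boxes are leaves, connectors and hubs. Two of its boxes touch only if they are consecutive on a link or belong to a common star. Moreover, $7\cdot2^h\le n_h<15\cdot2^h$.
\end{lemma}
\begin{proof}
We begin with two observations.
\begin{enumerate}
\item[(a)] Every box of $\OO_j$ has $|x_j|\le d_j-2$. Indeed, the largest value of $|x_j|$ is $1$ in $\OO_0$. In passing from $\OO_i$ to $\OO_{i+1}$ it grows by $d_i$ if $i\equiv j \pmod 3$, and is otherwise unchanged. In $\OO_j$ it therefore equals $1+3(2^{\lfloor j/3\rfloor}-1)$.
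\item[(b)] Every box of $\OO_j$ with $|x_{j-1}|\le1$ lies in the central star. This is trivial for $j=0$. For $j\ge1$ it holds because, by (a), the two copies of $\OO_{j-1}$ lie in $|x_{j-1}|\ge2$.
\end{enumerate}

We prove the statement about touching by induction. Two boxes touch exactly when their centers differ by at most $1$ in every coordinate. By (a), the copies of $\OO_j$ in $\OO_{j+1}$ lie in $x_j\ge2$ and $x_j\le-2$. So they do not touch each other, and they do not touch the four boxes of the central star that are off $L_j$. Those four boxes touch only boxes of the central star.

Now suppose that a box $p$ of a copy touches or coincides with a box of $L_j$. Then $|x_{j-1}|\le1$ at $p$, so by (b) $p$ lies in the central star of that copy. The link runs straight into the center of this star and ends there. Hence the contact is between consecutive boxes of $L_j$ or between two boxes of this star.

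It follows that the dual graph of $\OO_{j+1}$ arises from the dual trees of the two copies as follows. Their leaves $\pm(d_j-1)e_j$ are joined by a straight path through the origin, and four new leaves are attached to the origin. The result is a tree. Its junctions are the centers of the stars, and these are hubs at distance at least $3$ from one another.

Add the boxes of $\OO_h$ one at a time, in order of distance from a root leaf. By the statement about touching, each new box meets the earlier ones exactly in the square it shares with its parent. So $\OO_h$ is a ball and its surface is a sphere.

Finally, $n_0=7$ and $n_{j+1}=2n_j+2d_j+1$. Since $\sum_{j\ge0}d_j2^{-j}=7$,
\[
7\le \frac{n_h}{2^h}=7+\sum_{j<h}\Big(\frac{d_j}{2^j}+\frac1{2^{j+1}}\Big)<15. \qedhere
\]
\end{proof}

From now on we work with $\OO_h$, rooted at a leaf of its central star. Let $b$ be any other box. By Lemma~\ref{lem:tree}, the boxes of $\T_b$ meet the remaining boxes exactly in the square that $b$ shares with its parent. Thus $S_b$ is a disk bounded by the neck of $b$. If $b$ is not a hub, then no other box of $\T_b$ touches this neck. In that case a walk can enter or leave $S_b$ only at a ring face of $b$, and the seams of $b$ are the only edges that join the neck to an inner vertex.

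A hub has \emph{level} $j$ if it is the center of one of the copies of $\OO_j$ in the construction. A hub of level $j<h$ is joined to the hub above it in $\T$ by a row of $d_j-1$ connectors, which we call its \emph{stem}. If $b$ is the first box of this stem, we call $\T_b$ a \emph{branch of level $j$}. The ring of the branch is the ring of $b$.

The hub of a branch of level $0$ has five leaves as its children. For $j\ge1$, the children of the hub are three leaves and the first boxes of two \emph{sub-branches} of level $j-1$. There are $2^{h-j}$ branches of level $j$, and no two of them have an inner vertex in common.

\section{Inductive Regions}
Set $t_{-1}=r_{-1}=0$, and for $j\ge0$ let
\begin{equation}\label{eq:rec}
a_j=4d_j+21,\qquad t_j=t_{j-1}+a_j,\qquad r_j=r_{j-1}+a_j+2t_{j-1}.
\end{equation}

\begin{definition}
Fix a cut tree and its unfolding. The \emph{inductive region} of a branch of level $j$ is the set of cells whose $\ell_1$-distance from the cell of some ring face of the branch is less than $r_j$.
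\end{definition}

\begin{lemma}\label{lem:region}
The inductive region of a branch of level $j$ has at most $8r_j^2$ cells, and $r_j\le1500\cdot2^{j/3}$.
\end{lemma}
\begin{proof}
Each of the four ring faces accounts for $2r_j^2-2r_j+1$ cells, which proves the first claim. Let $\lambda=2^{1/3}$, and note that $1/\lambda<4/5$ and $a_j\le12\lambda^j+21\le33\lambda^j$. The bounds $t_j\le165\lambda^j$ and $r_j\le1500\lambda^j$ now follow by induction, since
\[
\tfrac45\cdot165+33=165,\qquad \tfrac45\cdot1500+33+2\cdot\tfrac45\cdot165<1500. \qedhere
\]
\end{proof}

\section{Net Connections}
Fix a cut tree $C$ of $\OO_h$. We next describe how the unfolding of a subtree can attach to the rest of the surface when $C$ neither ends nor forks inside the subtree.

A box $b$ other than the root is \emph{zipped} if every inner vertex of $S_b$ has cut degree $0$ or $2$. All descendants of a zipped box are zipped. A branch is zipped if its first box is.

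\begin{lemma}\label{lem:color}
Let $b$ be a zipped leaf or connector.
\begin{enumerate}
\item[(a)] The faces of $S_b$ can be colored with two colors so that two faces sharing an edge have different colors exactly when that edge is cut. In particular, every walk in $S_b$ has a single color.
\item[(b)] Either two or four seams of $b$ are cut.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the adjacency graph of the faces of the disk $S_b$. Its cycle space is generated by the cycles around the inner vertices, and each of these crosses an even number of cut edges. Hence every cycle crosses an even number of cut edges, which gives (a).

Applied to the cycle formed by the ring, this shows that the number of cut seams is even. To see that it is not zero, choose a leaf in $\T_b$. Its outer vertices are corners, and they are inner vertices of $S_b$. The outer vertices of the root are corners outside $S_b$. So $C$ contains a path from an inner vertex of $S_b$ to the outside of $S_b$. The edge on which this path first reaches the neck is a seam.
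\end{proof}

We call a zipped leaf or connector \emph{thin} if two of its seams are cut, and \emph{thick} if all four are cut. The colors alternate around a thick ring, so it has two faces of each color, and these are opposite. A walk that enters $S_b$ at one of them and leaves at the other plays the role of the passage from entry port to exit port in~\cite{DF}. A thin box offers no useful passage.

\begin{lemma}\label{lem:thin}
Let $b$ be thin. If two ring faces of $b$ are joined by a walk in $S_b$, then they are joined by a walk that stays in the ring.
\end{lemma}
\begin{proof}
The two cut seams split the ring into two arcs of different colors. The two faces have the same color, so they lie in the same arc. The seams inside an arc are uncut.
\end{proof}

\section{Unfolding Invariants}
We will prove the following invariants for a zipped branch $\T_b$ of level $j$.
\begin{itemize}
\item[(I1)] If two ring faces of $b$ are joined by a walk in $S_b$, then they are joined by a walk in $S_b$ with at most $t_j$ faces.
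\item[(I2)] Every face of $S_b$ is joined to some ring face of $b$ by a walk in $S_b$ with at most $r_j$ faces.
\end{itemize}
Invariant (I1) limits how far apart a branch can push the parts of the unfolding attached to its neck. Invariant (I2) implies that the whole branch lands in its inductive region.

\section{Main Result}
The next theorem rests on three lemmas, which are proved in Section~\ref{sec:walks}.

\begin{theorem}\label{thm:inv}
For any cut tree of $\OO_h$, every zipped branch satisfies invariants (I1) and (I2).
\end{theorem}
\begin{proof}
We use induction on the level. The sub-branches of a zipped branch are zipped, so we may assume that they satisfy both invariants. At level $0$ there are no sub-branches and this assumption is empty. For (I1) there are two cases.
\begin{enumerate}
\item Some box of the stem is thin. Then (I1) holds by Lemma~\ref{lem:thinstem}.
\item Every box of the stem is thick. Then (I1) holds by Lemma~\ref{lem:thickstem}.
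\end{enumerate}
Invariant (I2) holds by Lemma~\ref{lem:reach}.
\end{proof}

\begin{theorem}[Main result]\label{thm:main}
Let $n=n_h$. The unfolding of any cut tree of $\OO_h$ with $\ell$ leaves has thickness greater than
\[
\frac{1}{2.2\cdot10^{6}}\Big(\frac n\ell\Big)^{1/3}.
\]
\end{theorem}
\begin{proof}
If $2^h<2\ell$, then $n/\ell<30$ and the claim is trivial. Otherwise choose $j\ge0$ with
\[
2\ell\le2^{h-j}<4\ell .
\]
Since $\ell\ge2$, we have $j<h$. A tree with $\ell$ leaves has at most $\ell-2$ vertices of degree three or more. So at most $2\ell-2$ vertices of $\OO_h$ have a cut degree other than $0$ or $2$. There are at least $2\ell$ branches of level $j$, with disjoint sets of inner vertices, so one of them is zipped.

This branch contains $2^j$ branches of level $0$. Each of those has two connectors and five leaves, hence $33$ faces. By Theorem~\ref{thm:inv}, all these $33\cdot2^j$ faces land in the inductive region of the zipped branch. By Lemma~\ref{lem:region}, that region has at most $8\cdot1500^2\cdot2^{2j/3}$ cells. The thickness is therefore at least
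\[
\frac{33\cdot2^{j/3}}{1.8\cdot10^7}>\frac{2^{j/3}}{5.5\cdot10^5}.
\]
Finally, $2^j>2^h/(4\ell)>n/(60\ell)$ by Lemma~\ref{lem:tree}, and $60^{1/3}<4$.
\end{proof}

\begin{corollary}\label{cor:main}
The well-separated polycube trees $\OO_h$, with $n=n_h$ boxes, have the following properties.
\begin{enumerate}
\item[(a)] Every cut path gives an unfolding of thickness $\Omega(n^{1/3})$. In particular, for all sufficiently large $h$, $\OO_h$ has no edge zipper unfolding.
\item[(b)] Every cut tree that gives a net has $\Omega(n)$ leaves, and so cannot be covered by fewer than $\Omega(n)$ paths.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), take $\ell=2$ in Theorem~\ref{thm:main}. For (b), take the thickness to be one, and note that a path contains at most two leaves of the cut tree.
\end{proof}

The order of growth in (b) is best possible. Being well-separated, $\OO_h$ does have an edge unfolding~\cite{WellSep}, and its surface has only $O(n)$ vertices.

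\section{Shortening Walks}\label{sec:walks}
This section proves the three lemmas used in Theorem~\ref{thm:inv}. Throughout, $\T_b$ is a zipped branch of level $j$ with hub $u$, and its sub-branches, if any, satisfy (I1) and (I2). We fix a coloring of $S_b$ as in Lemma~\ref{lem:color}.

The \emph{frame} $W$ of the branch consists of the faces of its stem, the faces of the leaves that are children of $u$, and the ring faces of its sub-branches. The hub itself has no faces. Each of its five children contributes at most five faces to $W$, so
\begin{equation}\label{eq:frame}
|W|\le4(d_j-1)+25=a_j .
\end{equation}
Every face of $S_b$ outside $W$ belongs to a sub-branch.

\subsection{Degree-2 Nodes}
\begin{lemma}\label{lem:thinstem}
If some box of the stem is thin, then $\T_b$ satisfies (I1).
\end{lemma}
\begin{proof}
Let $c$ be a thin box of the stem, and take a walk in $S_b$ between two ring faces of $b$. Each maximal part of this walk inside $S_c$ begins and ends in the ring of $c$. By Lemma~\ref{lem:thin}, we can replace it by a walk in that ring. The new walk uses only faces of the stem. After erasing its loops, it has at most $|W|\le a_j\le t_j$ faces.
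\end{proof}

\subsection{Degree-6 Nodes}
The next lemma explains why we surround every junction with six neighbors. Even a child that is only a leaf must be visited by the cut, and this uses up cut edges at the vertices of the hub.

\begin{lemma}\label{lem:hub}
If the parent of $u$ is thick, then at most one child of $u$ is thick.
\end{lemma}
\begin{proof}
The eight vertices of $u$ are inner vertices of $S_b$, so their cut degrees sum to at most $16$. The six neighbors of $u$ have $24$ distinct seams, and each of these seams has exactly one endpoint at a vertex of $u$.

The parent has four cut seams. By Lemma~\ref{lem:color}, each of the five children has at least two, and a thick child has four. If $k$ children are thick, then
\[
4+5\cdot2+2k\le16,
\]
so $k\le1$.
\end{proof}

\begin{lemma}\label{lem:short}
Let $k\in\{0,1,2\}$ be the number of sub-branches whose first box is thick. If two faces of $W$ are joined by a walk in $S_b$, then they are joined by a walk in $S_b$ with at most $a_j+k\,t_{j-1}$ faces.
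\end{lemma}
\begin{proof}
Take any walk in $S_b$ between the two faces, and consider a maximal run of consecutive faces of the walk that lie outside $W$. Such a run lies in one sub-branch, and the faces just before and just after it are ring faces of that sub-branch. We call the run, together with these two ring faces, an \emph{excursion}.

First, use Lemma~\ref{lem:thin} to replace each excursion into a sub-branch with a thin first box by a walk in the ring of that box. Then erase loops until no face is repeated. Every remaining excursion enters a sub-branch with a thick first box.

The walk has a single color, and a thick ring has only two faces of that color. Since no face is repeated, there is at most one excursion into each such sub-branch. By (I1) for the sub-branch, this excursion can be replaced by a walk with at most $t_{j-1}$ faces. The rest of the walk consists of distinct faces of $W$, and by \eqref{eq:frame} there are at most $a_j$ of them.
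\end{proof}

\begin{lemma}\label{lem:thickstem}
If every box of the stem is thick, then $\T_b$ satisfies (I1).
\end{lemma}
\begin{proof}
The parent of $u$ is the last box of the stem, so it is thick. By Lemma~\ref{lem:hub}, we have $k\le1$ in Lemma~\ref{lem:short}. The ring faces of $b$ belong to $W$. So any two of them that are joined in $S_b$ are joined by a walk in $S_b$ with at most $a_j+t_{j-1}=t_j$ faces.
\end{proof}

\begin{lemma}\label{lem:reach}
The branch $\T_b$ satisfies (I2).
\end{lemma}
\begin{proof}
Let $f$ be a face of $S_b$. If $f\in W$, put $g=f$. Otherwise $f$ lies in a sub-branch, and (I2) for that sub-branch joins $f$ to one of its ring faces $g\in W$ by a walk with at most $r_{j-1}$ faces.

Some walk on $\OO_h$ leads from $g$ to a face of the root. Its initial part, up to the first ring face of $b$, stays in $S_b$. Both ends of this part belong to $W$. By Lemma~\ref{lem:short} with $k\le2$, it can be replaced by a walk in $S_b$ with at most $a_j+2t_{j-1}$ faces. Altogether $f$ is joined to the ring of $b$ by a walk in $S_b$ with at most $r_{j-1}+a_j+2t_{j-1}=r_j$ faces.
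\end{proof}

\section{A Complete Example}
The tree $\OO_0$ does have an edge zipper unfolding~\cite{DDEO}. Here we verify that $\OO_{47}$ does not. We use the recurrences \eqref{eq:rec} directly, as they give a better estimate than Lemma~\ref{lem:region}.

Let $D_i=d_0+\dots+d_i$. If $i=3m+s$ with $s\in\{0,1,2\}$, then $D_i=(4+s)d_i-9$. Hence
\[
D_{45}<4d_{45},\qquad \sum_{i<45}D_i<\sum_{m=0}^{14}15\cdot3\cdot2^m<15\,d_{45}.
\]
From \eqref{eq:rec} we get $t_i=4D_i+21(i+1)$ and $r_j=t_j+2\sum_{i<j}t_i$. Since $d_{45}=98304$, it follows that
\[
r_{45}<136\,d_{45}+21\cdot46^2=13\,413\,780 .
\]
So the inductive region of a branch of level $45$ has at most $8r_{45}^2<1.5\cdot10^{15}$ cells.

On the other hand, $n_3=105$ and $n_{j+1}>2n_j$, so $n_{45}>13\cdot2^{45}$. A branch of level $45$ contains a copy of $\OO_{45}$, and a subtree with $m$ boxes has $4m+1$ faces. The branch therefore has more than $52\cdot2^{45}>1.8\cdot10^{15}$ faces.

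The tree $\OO_{47}$ has four branches of level $45$, and a cut path has only two ends. So one of these branches is zipped, and by Theorem~\ref{thm:inv} two of its faces land on the same cell. Thus $\OO_{47}$, a polycube tree with fewer than $2.2\cdot10^{15}$ boxes, has no edge zipper unfolding.

\section{Conclusion}
We have shown that some polycube trees have no edge zipper unfolding, and that the cut tree of a net may need a number of leaves proportional to the number of boxes. The obstruction is forced overlap, since cut paths exist on every polycube tree.

Our counterexample is very large, and it would be interesting to find a small one. The count in Lemma~\ref{lem:hub} relies on junctions of degree six and on unsubdivided faces. We do not know whether there are counterexamples of maximum degree three, or whether some constant subdivision of the faces gives every polycube tree a zipper unfolding.

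\begin{thebibliography}{99}
\bibitem{Thickness} H.~A. Akitaya, E.~D. Demaine, F.~Frei, S.~Langerman, A.~Lubiw and J.~O'Rourke (MIT CompGeom Group). Overlapping unfoldings of cones and convex polyhedra. arXiv:2607.09606, 2026.

\bibitem{ChangYen} Y.-J. Chang and H.-C. Yen. Unfolding orthogonal polyhedra with linear refinement. In \emph{Proc.\ 26th International Symposium on Algorithms and Computation}, 2015.

\bibitem{DF} M.~Damian and R.~Flatland. Unfolding polycube trees with constant refinement. \emph{Computational Geometry} 98, 2021. arXiv:1811.01842.

\bibitem{WellSep} M.~Damian, R.~Flatland, H.~Meijer and J.~O'Rourke. Unfolding well-separated orthotrees. In \emph{Abstracts from the 15th Annual Fall Workshop on Computational Geometry}, 2005.

\bibitem{Epsilon} M.~Damian, R.~Flatland and J.~O'Rourke. Epsilon-unfolding orthogonal polyhedra. \emph{Graphs and Combinatorics} 23, 2007. arXiv:cs/0602095.

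\bibitem{DamianMeijer} M.~Damian and H.~Meijer. Unfolding polycubes with orthogonally convex layers. arXiv:2407.01326.

\bibitem{DDEO} E.~D. Demaine, M.~L. Demaine, D.~Eppstein and J.~O'Rourke. Some polycubes have no edge zipper unfolding. In \emph{Proc.\ 32nd Canadian Conference on Computational Geometry}, 2020. arXiv:1907.08433.

\bibitem{Lubiw} A.~Lubiw, E.~D. Demaine, M.~L. Demaine, A.~Shallit and J.~Shallit. Zipper unfoldings of polyhedral complexes. In \emph{Proc.\ 22nd Canadian Conference on Computational Geometry}, 2010.

\bibitem{ORourke} J.~O'Rourke. Unfolding polyhedra. arXiv:1908.07152, 2019.

\bibitem{PRS} M.~S. Paterson, W.~L. Ruzzo and L.~Snyder. Bounds on minimax edge length for complete binary trees. In \emph{Proc.\ 13th ACM Symposium on Theory of Computing}, 1981.

\bibitem{Shephard} G.~C. Shephard. Convex polytopes with convex nets. \emph{Mathematical Proceedings of the Cambridge Philosophical Society} 78, 1975.
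\end{thebibliography}

\end{document}
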